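\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{definition}[thm]{Definition}

\title{A Short Proof of the Strong Nine Dragon Tree Conjecture\\ for $d\le k+1$, and of Its Approximate Version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to the Strong Nine Dragon Tree Conjecture, a graph of fractional arboricity at most $k+\frac{d}{d+k+1}$ is the union of $k+1$ forests, one of which has no component with more than $d$ edges. Mies and Moore proved this for $d\le k+1$. For $k+1<d\le 2(k+1)$ they proved it with the bound $d+\lceil k\cdot\frac{d}{k+1}\rceil-k$ in place of $d$.

We give a short, self-contained proof of their theorem. One exchange argument covers both ranges, and it also gives their later approximate version of the conjecture for all $d$.
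\end{abstract}

\section{Introduction}

Our graphs are finite and loopless, and parallel edges are allowed. We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$. A graph \emph{decomposes} into some of its subgraphs if each edge lies in exactly one of them. The \emph{fractional arboricity} of $G$ is
\[
\gamma(G)=\max_{H\subseteq G,\ v(H)\ge 2}\frac{e(H)}{v(H)-1}.
\]
Nash-Williams \cite{NW} proved that the least number of forests into which $G$ decomposes is $\lceil\gamma(G)\rceil$. Montassier, Ossona de Mendez, Raspaud and Zhu \cite{MORZ} made two conjectures saying that the last forest can be kept small when $\gamma(G)$ is only a little above an integer. Jiang and Yang proved the first.

\begin{thm}[Nine Dragon Tree Theorem \cite{JY}]
Let $k,d\in\mathbb N_0$. Every graph $G$ with $\gamma(G)\le k+\frac{d}{d+k+1}$ decomposes into $k$ forests and a forest of maximum degree at most $d$.
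\end{thm}

\begin{conj}[Strong Nine Dragon Tree Conjecture \cite{MORZ}]\label{conj}
Under the same hypothesis, the last forest can be chosen to have at most $d$ edges in each component.
\end{conj}

The case $d=1$ is due to Yang \cite{Yang}, and the case $(k,d)=(1,2)$ to Kim, Kostochka, West, Wu and Zhu \cite{KKWWZ}. Our purpose is to give a simpler proof of the following theorem.

\begin{thm}[Mies and Moore \cite{MM}]\label{thm:main}
Let $k,d\in\mathbb N_0$ with $d\le 2(k+1)$, and let $\gamma(G)\le k+\frac{d}{d+k+1}$. Then $G$ decomposes into $k$ forests and a forest $F$ such that each component of $F$ has at most $d$ edges if $d\le k+1$, and at most $d+\lceil k\cdot\frac{d}{k+1}\rceil-k$ edges otherwise.
\end{thm}

Mies and Moore later extended Theorem~\ref{thm:main} to a bound for every $d$, and shortened its proof in doing so \cite{MMapprox}. They report there that Yang, Zhang and Zhu had announced a similar result, whose proof we have not seen. Our argument gives the bound of \cite{MMapprox} with no extra work; see Theorem~\ref{thm:general}. Using further reconfiguration arguments, Mies and Moore also proved Conjecture~\ref{conj} itself for $d\le 2(k+1)$ \cite{MM2}. We do not reprove that result.

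We keep the framework of \cite{FLSY,Yang,JY,GM}. There are $k$ spanning trees directed towards a root, the components of the remaining forest are explored along these trees, and the sequence of their sizes is minimized lexicographically. From \cite{MM,MMapprox} we take the plan for a component with many small children, which is to cut it into pieces and attach at most one child to each piece. The final density count is also essentially theirs.

The difficulty in this plan is that each exchange of edges reverses a directed path, which may ruin the order of exploration. In \cite{MM,MMapprox} the exchanges are made one at a time, and the order is then repaired with the special path lemma of \cite{JY}. This takes a long case analysis in \cite{MM}, and a rule for selecting and ordering the exchanges in \cite{MMapprox}. We perform the two steps the other way round. We first augment towards the whole set of vertices that the exchanges could affect, without changing any arc that starts in this set. After that, directions do not matter, and all the exchanges can be made at once by an elementary fact about undirected trees.

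We also induct on the number of edges, so that no component is ever too large. This removes the residue function, the choice of a central root and the separate treatment of the root component. Finally, both \cite{MM} and \cite{MMapprox} rely on \cite{JY} for the special path lemma and for a reduction to spanning trees. We need neither, and we do not even use Nash-Williams' Theorem, whose nontrivial direction is the case $d=0$.

Section~\ref{sec:setup} fixes the counterexample. Sections~\ref{sec:augment} and~\ref{sec:exchange} each prove one lemma about trees. Section~\ref{sec:children} combines the two to bound the small children of a component, and Section~\ref{sec:count} finishes with the count.

\section{Choosing the counterexample}\label{sec:setup}

In this section we state the bound that we actually prove, and choose an extremal counterexample to it. Write $x^+=\max\{x,0\}$. Fix $k,d\in\mathbb N_0$ and put
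\begin{equation}\label{eq:D}
\alpha=\frac{d}{k+1},\qquad
D=\Big\lceil \alpha+k\sum_{j\ge 0}(\alpha-j)^+\Big\rceil
 =d+\Big\lceil k\sum_{j\ge 1}(\alpha-j)^+\Big\rceil .
\end{equation}

\begin{thm}[cf.\ \cite{MMapprox}]\label{thm:general}
Every graph $G$ with $\gamma(G)\le k+\frac{d}{d+k+1}$ decomposes into $k$ forests and a forest with at most $D$ edges in each component.
\end{thm}

This contains Theorem~\ref{thm:main}. Indeed, the last sum in \eqref{eq:D} is $0$ if $d\le k+1$, and it is $\frac{d}{k+1}-1$ if $k+1<d\le 2(k+1)$.

From now on, let $G$ be a counterexample to Theorem~\ref{thm:general} with as few edges as possible, and let $V=V(G)$. Fix an edge $f=rs$ of $G$. Since $1\le\gamma(G)<k+1$, we have $k\ge 1$.

\begin{definition}
A \emph{near-decomposition} is a tuple $(T_1,\dots,T_k,F)$ of edge-disjoint graphs with vertex set $V$ such that
\begin{enumerate}[(a)]
\item $T_1,\dots,T_k$ are trees;
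\item $F\subseteq G$ is a forest with at most $D$ edges in each component;
\item their union consists of $G-f$ and possibly some edges that do not belong to $G$, called \emph{dummies}.
\end{enumerate}
The edges of the trees are \emph{blue}. The edges and components of $F$ are \emph{red}.
\end{definition}

A near-decomposition exists: decompose $G-f$ using the minimality of $G$, and add dummies to the first $k$ forests until they are trees on $V$.

We always direct blue trees towards $r$ and call their directed edges \emph{arcs}. So $r$ has no outgoing arc, and every other vertex has exactly one in each tree. An arc \emph{enters} a set if its head is in the set and its tail is not. A \emph{descendant} of a set $X$ in a blue tree $T$ is a vertex whose path to $r$ in $T$ meets $X$; this includes the vertices of $X$. No arc of $T$ enters the set of these descendants.

\begin{definition}
A \emph{legal order} of a near-decomposition is a sequence $(R_1,\dots,R_t)$ of distinct red components, together with a blue arc $a_j$ for each $j\in\{2,\dots,t\}$, such that
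\begin{enumerate}[(a)]
\item $s\in V(R_1)$;
\item $a_j$ has its head in $R_j$ and its tail in some $R_i$ with $i<j$;
\item no blue arc leaves $V(R_1)\cup\dots\cup V(R_t)$.
\end{enumerate}
In (b), we call $R_j$ the \emph{child} of $R_i$ \emph{generated} by $a_j$. We write $w_j$ for the head of $a_j$, and put $w_1=s$.
\end{definition}

Each $R_j$ with $j\ge 2$ is thus a child of exactly one component. A sequence satisfying (a) and (b) can always be extended to a legal order, by appending components until (c) holds.

Among all near-decompositions and all their legal orders, we fix $(T_1,\dots,T_k,F)$ and $(R_1,\dots,R_t)$ so that $(e(R_1),\dots,e(R_t))$, padded with zeros to length $|V|$, is lexicographically smallest.

\section{Augmenting towards a set}\label{sec:augment}

Our first tool trades a spare edge for one on the boundary of a prescribed set $W$. It takes the place of the special path lemma of Jiang and Yang \cite{JY}, and is a form of the augmentation used in matroid partitioning \cite{Edm}. For $W\subseteq V$, let $A(W)$ be the set of vertices from which a directed path in $T_1\cup\dots\cup T_k$, possibly of length zero, leads to $W$.

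\begin{lemma}\label{lem:augment}
Let $W\subseteq V$, and let $g$ be a non-blue edge with exactly one end in $A=A(W)$. Then $(T_1\cup\dots\cup T_k)+g$ decomposes into trees $T'_1,\dots,T'_k$ on $V$ and an edge $g'$ with exactly one end in $W$, in such a way that every \emph{new} arc has its tail in $A\setminus W$ and its head outside $W$. Here an arc of $T'_b$ is new if it is not an arc of $T_b$.
\end{lemma}

In particular, the vertices in $W$ and the vertices outside $A$ keep their outgoing arcs in every tree.

\begin{proof}
We use induction on $|A\setminus W|$. If $A=W$, take $g'=g$ and change nothing. Otherwise an arc of some $T_b$ enters $W$. Let $W'$ be the set of descendants of $W$ in $T_b$. Then $W\subsetneq W'\subseteq A$, and so $A(W')=A$. By induction, the lemma holds for $W'$. It gives trees $T'_1,\dots,T'_k$ and an edge $uv$ with $u\in W'$ and $v\notin W'$. If $u\in W$, we are done.

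Otherwise, follow $T_b$ from $u$ to the first vertex in $W$, along the path $u=u_0,u_1,\dots,u_{l+1}$. This path lies in $W'$, so it is also a directed path of $T'_b$. No arc of $T'_b$, old or new, enters $W'$, so the path from $v$ to $r$ in $T'_b$ avoids $W'$. Hence, with $g'=u_lu_{l+1}$, the graph $T'_b-g'+uv$ is a tree, and we use it in place of $T'_b$. This creates only the arcs $(u_l,u_{l-1}),\dots,(u_1,u_0),(u_0,v)$. Their tails lie in $W'\setminus W$ and their heads lie outside $W$, and $g'$ has exactly one end in $W$.
\end{proof}

\section{Exchanging several edges at once}\label{sec:exchange}

Our second tool cuts a tree between prescribed vertices and uses the removed edges to connect a forest. It is a special case of Greene's multiple exchange theorem for matroid bases \cite{Greene}, but it has a quick direct proof.

\begin{lemma}\label{lem:exchange}
Let $S$ be a forest on $V$, and let $K$ be a tree with $V(K)\subseteq V$ that shares no edge with $S$. Suppose that $Y\subseteq V(K)$ contains exactly one vertex of each component of $S$. Then there is a set $I\subseteq E(K)$ such that $S+I$ is a tree and each component of $K-I$ contains exactly one vertex of $Y$.
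\end{lemma}

\begin{proof}
We use induction on $|Y|$. If $|Y|=1$, take $I=\varnothing$. Otherwise root $K$ at some $y_0\in Y$. For each $y\in Y\setminus\{y_0\}$, walk in $K$ from $y$ towards $y_0$, and let the step from $u_y$ to $v_y$ be the first that leaves the component of $S$ containing $y$. Choose $y$ so that $u_y$ is as far from $y_0$ in $K$ as possible.

Then $y$ is the only vertex of $Y$ in the subtree of $K$ rooted at $u_y$. Indeed, the walk from another such vertex $z$ would pass through $u_y$, which is not in the component of $S$ containing $z$. So $u_z$ would be farther from $y_0$ than $u_y$ is.

Now apply the induction hypothesis to the forest $S+u_yv_y$, the component of $K-u_yv_y$ containing $y_0$, and the set $Y\setminus\{y\}$. Adding $u_yv_y$ to the resulting set of edges gives $I$.
\end{proof}

\section{Bounding small children}\label{sec:children}

We now combine the two tools. The next lemma is the only place where the minimality of the legal order is used. It limits the small children of a component and disposes of the dummies at the same time.

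\begin{lemma}\label{lem:key}
Let $K=R_i$ with $1\le i\le t$, and let $J$ be a set of arcs of one tree $T_b$ whose tails lie in $K$. Suppose that every arc of $J$ is a dummy or generates a child of $K$ with at most $D-e(K)+|J|-2$ edges. Then $J$ is empty.
\end{lemma}

\begin{proof}
Suppose that $J\ne\varnothing$. Let $X$ be the set of tails of the arcs in $J$, let $W$ be the set of descendants of $X$ in $T_b$, and let $A=A(W)$. Then $|X|=|J|$ and $r\notin A$. One component of $T_b-J$ has vertex set $V\setminus W$, and each of the others contains exactly one vertex of $X$.

Let $R_0$ be the graph formed by the edge $f=rs$, and put $w_0=r$. Let $m\ge 0$ be the least index such that $R_m$ meets $A$. Then $m\le i$. Moreover $w_m\notin A$. This is clear for $m=0$. For $m\ge1$, the vertex $w_m$ lies in $R_0$ or is the head of an arc from an earlier component, so $w_m\in A$ would contradict the choice of $m$.

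\medskip\noindent\emph{The new blue trees.} We first define a forest $S$ and a set $Y\supseteq X$.
\begin{itemize}
\item If $m=i$, leave the blue trees as they are. Put $S=T_b-J$ and $Y=X\cup\{w_i\}$.
\item If $m<i$, choose an edge $g$ of the connected graph $R_m$ with exactly one end in $A$. Apply Lemma~\ref{lem:augment} to $W$ and $g$, and replace the blue trees by $T'_1,\dots,T'_k$. The vertices of $W$ keep their outgoing arcs, and no arc of $T'_b$ enters $W$. Hence $J\subseteq E(T'_b)$, and the components of $T'_b-J$ have the same vertex sets as those of $T_b-J$. The edge $g'$ joins $V\setminus W$ to one of the other components. Put $S=T'_b-J+g'$ and $Y=X$.
\end{itemize}
In both cases $Y\subseteq V(K)$ contains exactly one vertex of each component of $S$. Take $I\subseteq E(K)$ from Lemma~\ref{lem:exchange}, and use $S+I$ as the $b$th blue tree. This last step preserves the subtree on $V\setminus W$, which contains $r$, so it changes no arc with tail outside $W$. Together with Lemma~\ref{lem:augment}, this shows that
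\begin{equation}\label{eq:keep}
\text{every vertex outside $A$ keeps all its outgoing arcs.}
\end{equation}

\noindent\emph{The new red forest.} Altogether the blue trees have lost $J$, and they have gained $I$ and, if $m<i$, the edge $g$. Accordingly, delete $I$ from $F$, and also $g$ if $0<m<i$. Then discard the dummies in $J$ and color the other edges of $J$ red.

Since $|I|=|Y|-1\ge|J|-1$, each component of $K-I$ has at most $e(K)-|J|+1$ edges. It contains at most one vertex of $X$, so at most one child of $K$ is attached to it, by a single edge. Different arcs generate different children. Thus the red graph is still a forest, and each component formed by attaching a child has at most
\[
\big(e(K)-|J|+1\big)+1+\big(D-e(K)+|J|-2\big)=D
\]
edges. Every other red component is contained in an old one.

\medskip\noindent\emph{The contradiction.} If $m=0$, then $g=f$ is now blue. Deleting all dummies gives a decomposition of $G$ as in Theorem~\ref{thm:general}, which is impossible.

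If $m\ge1$, we have a new near-decomposition. The only red components that were altered are $R_m$, $K$ and some children of $K$, and these children come after $K$ in the order. So $R_1,\dots,R_{m-1}$ are still red components. They avoid $A$, so the arcs $a_2,\dots,a_m$ are still present by \eqref{eq:keep}. Let $R'_m$ be the new red component containing $w_m$. If $m<i$, it is a component of $R_m-g$. If $m=i$, it is the component of $K-I$ that avoids $X$. Either way $e(R'_m)<e(R_m)$. Hence $(R_1,\dots,R_{m-1},R'_m)$ extends to a lexicographically smaller legal order, a contradiction.
\end{proof}

\begin{cor}\label{cor:children}
Let $K\in\{R_1,\dots,R_t\}$ and $b\in\{1,\dots,k\}$.
\begin{enumerate}[(a)]
\item No arc of $T_b$ with tail in $K$ is a dummy.
\item List the children of $K$ generated by arcs of $T_b$ as $C_0,C_1,\dots$, with $e(C_0)\le e(C_1)\le\cdots$. Then $e(C_j)\ge D-e(K)+j$ for each $C_j$.
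\end{enumerate}
\end{cor}

\begin{proof}
For (a), apply Lemma~\ref{lem:key} to a single dummy. For (b), apply it to the $j+1$ arcs generating $C_0,\dots,C_j$.
\end{proof}

\section{Proof of the theorem}\label{sec:count}

It remains to show that $R_1,\dots,R_t$ span a subgraph that is too dense. Let $M=e(R_1)+\dots+e(R_t)$.

\begin{lemma}\label{lem:count}
We have $M\ge\alpha(t-1)$.
\end{lemma}

\begin{proof}
Give each $K\in\{R_1,\dots,R_t\}$ the charge $e(K)$, and let it send $(\alpha-e(C))^+$ to each of its children $C$. It suffices to show that a component which sends a positive amount keeps at least $\alpha$. For then each of $R_2,\dots,R_t$ ends with charge at least $\alpha$, and $R_1$ ends with nonnegative charge.

Let $K$ be such a component, and put $\delta=D-e(K)\ge0$. By Corollary~\ref{cor:children}(b), applied to each of the $k$ trees, $K$ sends at most $k\sum_{j\ge\delta}(\alpha-j)^+$. In particular $\delta<\alpha$, so $\alpha-j\ge1$ for all integers $0\le j<\delta$. Using $k\ge1$ and \eqref{eq:D}, we obtain
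\[
k\sum_{j\ge\delta}(\alpha-j)^+\ \le\ k\sum_{j\ge0}(\alpha-j)^+-\delta\ \le\ D-\alpha-\delta\ =\ e(K)-\alpha. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $U=V(R_1)\cup\dots\cup V(R_t)$, so that $|U|=M+t$. By Lemma~\ref{lem:count},
\[
(\alpha+1)M\ \ge\ \alpha(M+t-1)\ =\ \alpha(|U|-1).
\]
No blue arc leaves $U$. As $s\in U$, following $T_1$ from $s$ shows that $r\in U$. Each vertex of $U\setminus\{r\}$ has $k$ outgoing arcs, and by Corollary~\ref{cor:children}(a) they are all edges of $G[U]$. The graph $G[U]$ also contains $M$ red edges and the edge $f$. Therefore
\[
\gamma(G)\ \ge\ \frac{k(|U|-1)+M+1}{|U|-1}\ >\ k+\frac{\alpha}{\alpha+1}\ =\ k+\frac{d}{d+k+1}.
\]
This contradiction proves Theorem~\ref{thm:general}, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
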